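\documentclass[11pt]{article}
\usepackage{amsmath}
\title{\bf Gluon production with any number of projectiles and centers in the effective action approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\pd{\partial}
\def\ad{{\rm ad}\,}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\maketitle

{\bf Abstract}

The effective action for reggeized gluons is compared with QCD for the production of $n$ central gluons by $M$ projectiles on $N$ scattering centers. It is proved that the tree amplitudes coincide in the Regge limit for all $M$, $N$ and $n$, including the terms with $\delta$-functions of longitudinal momenta. The necessary pole prescription is given in closed form at every order. It is shown to be the only gauge invariant one built from structure constants. The vertex for the transition of a reggeon into $N$ reggeons and a gluon is found for all $N$ and reduced to the transverse form.

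\section{Introduction}

High-energy QCD amplitudes can be assembled from reggeized gluons (reggeons, R) exchanged between groups of particles (P) with very different rapidities \cite{bfkl,bartels}. Lipatov's effective action \cite{lipatov} generates the vertices of this theory as functions of four-dimensional momenta. Its induced vertices have poles at zero longitudinal momenta, and the action does not say how to pass them. When a reggeon splits, these poles lie in the physical region, so that a rule is needed already for tree diagrams.

For one projectile, two centers and one gluon the rule was found by Braun, Lipatov, Salykin and Vyazovsky \cite{blsv}. The QCD amplitude equals the contribution of the R$\to$RRP vertex \cite{bv}, with principal value poles, plus $\delta$-terms from the exchange of two reggeons. Three centers were treated in \cite{three,split}. There the amplitude was written through the Lipatov and Bartels vertices joined by Feynman propagators, and this was conjectured to hold for any number of centers. However, agreement with QCD required certain $\delta$-functions in products of principal values to be discarded. If they are kept, an extra term with the colour factor $d^{abc}$ remains \cite{split}. The RR$\to$RRP vertex was calculated in \cite{rr}, with principal values suggested by hermiticity. Hentschinski \cite{h1} proposed to define the induced vertices by a projection on antisymmetric colour structures and worked it out through order $g^3$. Nefedov \cite{nef} recovered these vertices, to the same order, from a Hermitian form of the action.

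The algebraic idea that we use is also known. Caron-Huot \cite{ch} identified the reggeon with the logarithm of a Wilson line. Hentschinski \cite{h2} related this to the effective action and observed that the induced vertices, combined with symmetric multi-reggeon couplings, rebuild the Wilson line. A related decomposition of eikonal diagrams is due to Lam, Liu and Feng \cite{lam}. These arguments start from eikonal lines. With several projectiles or centers, QCD also contains diagrams in which comoving particles interact, and their poles pinch just where the $\delta$-terms are located. We know of no comparison that covers these diagrams, nor of closed expressions for the four-dimensional vertices beyond the orders mentioned.

In this paper we carry out the comparison for all tree amplitudes with one central group of gluons. We prove that QCD and the effective action agree for any numbers of projectiles, centers and gluons, with corrections suppressed by a power of the energy. The poles of all induced vertices are given by a single one-dimensional integral. Other weights in the same integral extract from the QCD amplitude the exchange of any given number of reggeons. We also show that the prescription is unique, find the R$\to N$R+P vertex for all $N$, and prove the conjecture of \cite{three} on Feynman propagators.

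\section{Kinematics and the quark lines}

We write $ab=a_+b_-+a_-b_+-{\bf ab}$. The $M\ge1$ projectiles and $N\ge1$ centers are massless scalar quarks of different flavours, in arbitrary colour representations, which interact only through gluons. For $M=1$ the projectile may also have spin $1/2$, as in \cite{blsv}. The initial momenta have large components $k_{i+}=l_{j-}=\Lambda$. Projectile $i$ loses momentum $r_i$, center $j$ gains momentum $q_j$, and the gluons have momenta $p_1,\dots,p_n$ with $n\ge0$.

The Regge limit is $\Lambda\to\infty$ at fixed $r_{i+}$, $q_{j-}$, gluon momenta and transverse momenta. The mass-shell conditions give $r_{i-},q_{j+}=O(1/\Lambda)$, so that in the limit
\beq
\sum r_{i+}=\sum p_+,\qquad \sum q_{j-}+\sum p_-=0 .
\label{cons}
\eeq
We denote by ${\cal A}^{QCD}$ the connected tree $S$-matrix element divided by $(2\Lambda)^{M+N}$.

Amplitudes are understood as generalized functions. They are integrated with a smooth function of compact support in $r_{i+}$, $q_{j-}$, $p_+>0$ and the transverse momenta of all external particles, the initial ones included. The limit will depend only on the transfers and the gluon momenta. We exclude exceptional transverse configurations: however the external particles are divided into three groups, the total transverse momenta of the groups must not be collinear. No restriction is placed on the values of $r_{i+}$ and $q_{j-}$.

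Let $v_\mu=igt^av^a_\mu$ be the gluon field. A projectile moves along $\tau=x_+$, and we write $v(\tau)$ for $v_-$ on its trajectory. We define
\beq
K_\lambda[v]=\sum_{s\ge1}\int d\tau_1\cdots d\tau_s\,
v(\tau_1)G_\lambda(\tau_1-\tau_2)v(\tau_2)\cdots
G_\lambda(\tau_{s-1}-\tau_s)v(\tau_s),
\label{K}
\eeq
where $G_\lambda(\tau)=({\rm sign}\,\tau+\lambda)/2$ and $-1\le\lambda\le1$. For a field $\sum X_be^{i\omega_b\tau}$ the ordering $X_1\cdots X_s$ enters with the factor
\beq
2\pi\delta(\omega_1+\dots+\omega_s)\prod_{b=2}^s
\frac{-i}{[\omega_b+\dots+\omega_s]_\lambda},\qquad
\frac1{[\omega]_\lambda}\equiv P\frac1\omega+i\pi\lambda\delta(\omega).
\label{Kmom}
\eeq
At $\lambda=1$ these are eikonal Feynman propagators, and $K_1=U-1$, where $U=T\exp\int v\,d\tau$ is the Wilson line. For the centers the roles of $+$ and $-$ are interchanged. All functionals below are power series in $v$, so identities between them are identities between their kernels at each order.

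\section{Gluon emission in the effective action formalism}

The Lagrangian for the gluon field $V$ and the reggeon field $A$ is \cite{lipatov}
\beq
{\cal L}_{eff}={\cal L}_{QCD}(V+A)+2{\rm Tr}\Big(({\cal W}_+-A_+)\pd_\perp^2A_-
+({\cal W}_--A_-)\pd_\perp^2A_+\Big),
\label{L}
\eeq
where $\pd_\mp A_\pm=0$, $v=-g(V+A)$ and $-g{\cal W}_\pm=\sum_{s\ge0}v_\pm(\pd_\pm^{-1}v_\pm)^s$. Since $A_+$ does not depend on $\tau$, the action contains ${\cal W}_-$ only through $W[v]=-g\int d\tau\,{\cal W}_-$. A pole prescription is a definition of this functional. For example, the kernel $G_\lambda$ for $\pd_-^{-1}$ gives $W=K_\lambda$.

\subsection{Poles of the induced vertices}

Put $\xi=(1-\lambda)/2$. The solution of $\varphi=1+G_\lambda*(v\varphi)$ satisfies $\varphi'=v\varphi$ and $\int v\varphi\,d\tau=K_\lambda$. Its limits are $\varphi(-\infty)=1-\xi K_\lambda$ and $\varphi(\infty)=1+(1-\xi)K_\lambda$. From $\varphi(\infty)=U\varphi(-\infty)$ we find
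\beq
K_\lambda=\frac{U-1}{1+\xi(U-1)}=\sum_{s\ge1}(-\xi)^{s-1}(U-1)^s .
\label{res}
\eeq
We introduce the averages
\beq
\la F\ra_m=\int_{-1}^1\frac{d\lambda}{2}\,w_m(\lambda)F(\lambda),\qquad
w_m=\frac{{\rm Im}\,(y+i\pi)^m}{\pi\,m!},\qquad
y=\ln\frac{1+\lambda}{1-\lambda}.
\label{w}
\eeq
Thus $w_1=1$, $w_2=y$, $w_3=y^2/2-\pi^2/6$, and $\sum_m\zeta^mw_m=e^{\zeta y}\sin(\pi\zeta)/\pi$. For $|\zeta|<1$ Euler's beta integral gives
\[
\frac{\sin\pi\zeta}{\pi}\int_0^1d\xi\,(-\xi)^{s-1}
\Big(\frac{1-\xi}{\xi}\Big)^\zeta=\binom{\zeta}{s}.
\]
Together with (\ref{res}) this yields $\sum_m\zeta^m\la K_\lambda\ra_m=U^\zeta-1$, that is
\beq
\la K_\lambda\ra_m=\frac{\Omega^m}{m!},\qquad \Omega=\ln U .
\label{proj}
\eeq
For $m=1$ this is a known representation of the Magnus series \cite{magnus}. Our prescription is
\beq
W=\Omega=\la K_\lambda\ra_1 .
\label{presc}
\eeq

To display its colour structure we vary $v$. Let $U_{ad}(\infty,\tau)$ be the adjoint Wilson line from $\tau$ to infinity and $U_{ad}$ the complete one. The derivative of the exponential gives
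\[
\frac{U_{ad}-1}{\ln U_{ad}}\,\delta\Omega=\delta U\,U^{-1}
=\int d\tau\,U_{ad}(\infty,\tau)\,\delta v(\tau).
\]
Consider the solution of $\Phi(\tau)=1+\int d\tau'\,\Phi(\tau')\,\ad v(\tau')\,G_\lambda(\tau'-\tau)$. It obeys $\Phi'=-\Phi\,\ad v$. By (\ref{res}) in the adjoint representation, $\Phi(\infty)=[1+\xi(U_{ad}-1)]^{-1}$. Integrating over $\xi$ we get
\beq
\la\Phi(\tau)\ra_1=\frac{\ln U_{ad}}{U_{ad}-1}\,U_{ad}(\infty,\tau),\qquad
\delta\Omega=\int d\tau\,\la\Phi(\tau)\ra_1\,\delta v(\tau).
\label{Phi}
\eeq
Therefore the induced vertex with legs $X_0,\dots,X_s$ is
\beq
2\pi\delta(\omega_0+\dots+\omega_s)\sum_{\rm perm}
\Big\la\prod_{b=1}^s\frac{i}{[Q_b]_\lambda}\Big\ra_1\,
\ad X_1\cdots\ad X_s\,X_0,\qquad Q_b=\omega_1+\dots+\omega_b,
\label{ind}
\eeq
with the sum over permutations of the legs $1,\dots,s$. We used $1/[-Q]_\lambda=-1/[Q]_{-\lambda}$ and the evenness of $w_1$. The vertex is Bose symmetric, because it is a functional derivative of $\Omega$.

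Since $\la\lambda^{2j}\ra_1=1/(2j+1)$ and odd moments vanish, the rule is elementary. One takes the product of principal values and adds all terms in which $2j$ of the poles are replaced by $\delta$-functions, with the coefficient $(-\pi^2)^j/(2j+1)$. A single pole is a principal value, while
\beq
\Big\la\frac1{[Q_1]_\lambda[Q_2]_\lambda}\Big\ra_1
=P\frac1{Q_1}\,P\frac1{Q_2}-\frac{\pi^2}{3}\delta(Q_1)\delta(Q_2).
\label{two}
\eeq
For $s=2,3$ we recover, up to overall signs, the functions $g_2$ and $g_3$ of \cite{h1}.

\subsection{Uniqueness of the prescription}

Let $W[v]=\int v\,d\tau+\dots$ be any functional of the field on the line, with arbitrary generalized functions as kernels. Assume only that it is invariant under $\delta v=\chi'-[v,\chi]$ for $\chi$ of compact support. We claim that $W=F(\Omega)$ for some power series $F$.

Suppose that $W-F(\Omega)$ starts at order $s$ with the term $W_s$. The difference is gauge invariant, so in the lowest order $W_s[v+\chi']=W_s[v]$. By adding a derivative we can bring $v$ to the form $f(\tau)X$, where $X=\int v\,d\tau$ and $f$ is a fixed function with unit integral. Hence $W_s$ is a polynomial $F_s(X)$. Adding $F_s$ to $F$ raises the order of the difference, and the claim follows by induction.

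To find $F$ we put $v=f(\tau)X$, for which $\Omega=X$. If the higher vertices are built from structure constants, that is from nested commutators, they all vanish on this field and $F(X)=X$. So {\it (\ref{presc}) is the only gauge invariant prescription built from structure constants}.

Other prescriptions correspond to other $F$. Principal values in every $\pd_-^{-1}$ give $K_0=2\tanh(\Omega/2)$. The Hermitian combination $(K_1+K_{-1})/2$ gives $\sinh\Omega$. The projection of \cite{h1} keeps nested commutators and removes their symmetrized products. It therefore removes every $\Omega^m$ with $m\ge2$, and turns $K_1$, $K_0$ and $\sinh\Omega$ alike into $\Omega$. Thus (\ref{ind}) solves the recipe of \cite{h1} at all orders, and the agreement checked in \cite{nef} is general.

\subsection{Diagrams for the amplitude}

We couple $m$ reggeons to a projectile by
\beq
\frac1{m!}\Big(\int d\tau\,\bar v\Big)^m,\qquad \bar v=-gA_- ,
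\label{coup}
\eeq
and similarly to a center. In momentum space this is the symmetrized product of colour matrices multiplied by $(2\pi)^{m-1}\delta(\omega_1)\cdots\delta(\omega_{m-1})$. For $m=2$ it is the $\delta$-term of \cite{blsv}.

A central vertex is the sum of connected tree diagrams of (\ref{L}) with given external reggeons and gluons and no internal reggeon lines. We define ${\cal A}^{ef}$ as the sum of connected trees in which every reggeon runs from a quark line either to a central vertex or to a quark line of the opposite side. Reggeons joining two central vertices are excluded by locality in rapidity.

There is a convenient equivalent form. Let $Z[\rho_+,\rho_-]$ generate the connected trees of the Yang--Mills action with sources $\rho_\pm$ coupled to $\Omega[v_\mp]$. Write $\kappa$ for $\pd_\perp^2$ with its normalization factors. In terms of $v$, the reggeons enter (\ref{L}) as the sources $\kappa A_\pm$ and through the term $-2A_+\kappa A_-$. The linearized field equation is solved by $V=0$, so the bilinear part of $Z$ is $A_+\kappa A_-$. The stationary value of the action is then
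\[
Z[\kappa A_+,\kappa A_-]-2A_+\kappa A_-=-A_+\kappa A_-+Z_{int}[\kappa A_+,\kappa A_-].
\]
The first term on the right is the kinetic term, and the second generates the central vertices. Attaching propagators to external couplings $\rho_+A_-+\rho_-A_+$ sets $\kappa A_\pm=\rho_\pm$ in $Z_{int}$ and gives $\rho_+\kappa^{-1}\rho_-$ for the direct exchange. The sum is $Z[\rho_+,\rho_-]$.

Consequently ${\cal A}^{ef}$ is the sum of connected Yang--Mills trees in which a quark line emitting $m$ reggeons is represented by $\Omega^m/m!$. We use the Feynman gauge. Gluon subtrees attached only to projectiles, or only to centers, and containing no real gluon have identically zero numerators (see Section 4.2) and are omitted.

\subsection{The vertex R$\to N$R+P}

Let $M=n=1$. Every gluon line in the vertex then carries $p_+>0$, and we may pass to the gauge $v_+=0$, where the nonlinear terms of ${\cal W}_+$ drop out. The lower reggeons form the background $\bar v=\sum a_je^{iq_jx}$ with $q_{j+}=0$. The emitted gluon is the wave $c\,e_\mu e^{ipx}$ with $e_+=0$. Here $a_j$ and $c$ are the corresponding colour matrices $igt$. We define $\Gamma_N$ as the coefficient of $2\pi\delta(p_-+\sum q_{j-})$ in the part of $\Omega$ linear in $c$ and in each $a_j$. This is the vertex multiplied by the upper reggeon propagator and its coupling to the projectile.

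Propagation of a gluon in such a background is well known (see e.g. \cite{mt}). Its transverse field is ${\bf e}\psi$, with
\[
(2\pd_+D_--\nabla^2)\psi=0,\qquad D_-=\pd_--\ad\bar v .
\]
For a mode of momentum $P$ the constraint gives $\delta v_-=({\bf eP}/p_+)\psi$. Let the gluon scatter successively on the centers $s,\dots,N$, and put
\[
P_s=p+q_s+\dots+q_N,\qquad P_{N+1}=p,\qquad \Delta_s=\frac{2p_+}{P_s^2+i0}.
\]
The corresponding modes are $\psi_s=-i\Delta_s[a_s,\psi_{s+1}]$, with $\psi_{N+1}=c$. We also introduce
\beq
E(P)=\frac{{\bf eP}}{{\bf P}^2},\qquad L(P,q)=E(P)-E(P+q).
\eeq
For $P=p$ the function $L$ is the Lipatov vertex, and for $P\neq p$ it is the Bartels vertex.

Put $\chi=2E(P)\psi$ in each mode. Since ${\bf P}^2/2p_+=P_--P^2/2p_+$, the mode $s$ of $\delta v_-$ equals $-i\pd_-\chi_s+2iE(P_s)[a_s,\psi_{s+1}]$. Completing $\pd_-$ to $D_-$ we obtain
\beq
\delta v_-=-iD_-\chi+J,\qquad
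J_{s\dots N}=2(-i)^{N-s+1}L(P_{s+1},q_s)\prod_{b=s+1}^N\Delta_b\;
\ad a_s\cdots\ad a_N\,c .
\label{J}
\eeq
The current $J$ contains at least one center.

The term $D_-\chi$ does not contribute to $K_\lambda$ for any $\lambda$. Indeed, $\delta K_\lambda=\int\tilde\varphi\,\delta v\,\varphi\,d\tau$, where $\varphi$ and $\tilde\varphi$ are the chains to the right and to the left of the insertion. They obey $\varphi'=\bar v\varphi$ and $\tilde\varphi'=-\tilde\varphi\bar v$, so the integrand is $(\tilde\varphi\chi\varphi)'$. This is proportional to the total ``$-$'' momentum, which is zero. The product $\tilde\varphi\chi\varphi$ itself is well defined there, since the only possible linear relation among its denominators has the nonzero constant term ${\bf P}_s^2/2p_+$.

Inserting $J$ into (\ref{ind}) we find, for every $N$,
\beq
\Gamma_N=2(-i)^N\sum_{\rm perm}C\sum_{s=1}^N
\Big\la\prod_{b=1}^{s-1}\frac{-1}{[Q_b]_\lambda}\Big\ra_1\,
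L(P_{s+1},q_s)\prod_{b=s+1}^N\frac{2p_+}{P_b^2+i0}.
\label{vertex}
\eeq
Here $C=\ad a_1\cdots\ad a_N\,c$, $Q_b=q_{1-}+\dots+q_{b-}$, and the first sum runs over the permutations of the centers.

For $N=2$ the inner sum is
\[
\frac{2p_+L(p+q_2,q_1)}{(p+q_2)^2+i0}-L(p,q_2)\,P\frac1{q_{1-}},
\]
in agreement with \cite{blsv}. For $N=3$ it gives the three terms of \cite{three} and, by (\ref{two}), the additional term
\beq
-\frac{\pi^2}{3}\,\delta(q_{1-})\delta(q_{2-})\,L(p,q_3).
\label{extra}
\eeq

\section{Production amplitude in the lowest order of the perturbative QCD}

We return to arbitrary $M$, $N$ and $n$ and consider all QCD tree diagrams in the Feynman gauge. We first estimate an arbitrary diagram, then find the limit of those that survive, and finally compare it with ${\cal A}^{ef}$.

\subsection{Integration over the transverse momenta}

Draw the diagram in a plane and take all external momenta outgoing. Their transverse parts, in cyclic order, form a closed polygon. The transverse momenta of the internal lines are non-crossing diagonals of this polygon, and we complete them to a triangulation. By our assumption no triangle is degenerate. So the squared lengths of the sides and diagonals, together with one overall angle, are local coordinates for the transverse momenta. A partition of unity allows us to work in one such chart.

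For each gluon we trade the side ${\bf p}^2=2p_+p_-$ for $p_-$. We call $r_{i+}$, $q_{j-}$ and $p_\pm$, subject to momentum conservation, the longitudinal coordinates. The denominator of an internal line $e$ takes the form
\[
Y_e-z_e+i0,\qquad Y_e=2P_{e+}P_{e-},
\]
where $z_e$ is its squared diagonal and $Y_e$ does not depend on any of the diagonals. For a smooth function $\phi$ of compact support
\beq
\Big|\int\phi(z)\prod_e\frac{dz_e}{Y_e-z_e+i0}\Big|\le
{\rm const}\prod_e\frac1{1+|Y_e|}.
\label{bound}
\eeq
In the variables with large $|Y_e|$ this is immediate. In the others, integration by parts replaces the pole by an integrable logarithm.

For a projectile propagator $\alpha$ we have $Y_\alpha=-2\Lambda\omega_\alpha+O(1)$. Here $\omega_\alpha$ is the ``$-$'' momentum lost by the line before this propagator, taken at $\Lambda=\infty$. It is a linear form in $q_{j-}$ and $p_-$. By (\ref{bound}) the propagator may be estimated by $(1+\Lambda|\omega_\alpha|)^{-1}$. The propagators of the centers give similar factors with linear forms $\eta_\beta$ in $r_{i+}$ and $p_+$. Gluon propagators may be estimated by constants.

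If the set of all forms $\omega_\alpha,\eta_\beta$ contains $\nu$ independent ones, we use those as integration variables and bound the remaining factors by unity. The longitudinal integral is then
\beq
O\big((\Lambda^{-1}\ln\Lambda)^\nu\big).
\label{rank}
\eeq
This estimate includes all pinch contributions.

\subsection{Suppressed diagrams}

Let the diagram have $S$ vertices on quark lines, and hence $S-M-N$ quark propagators. Cutting these propagators splits it into blocks. Each block is a gluon tree together with its vertices on quark lines. We call a block {\it one-sided} if it contains no real gluon and is attached only to projectiles or only to centers. Let $h$ be the number of such blocks.

A one-sided projectile block imposes one linear relation on the adjacent $\omega_\alpha$, because the ``$-$'' momenta entering it sum to zero. There are no other relations. To see this, choose any values of the $\omega_\alpha$ that obey these ones. Every remaining block can pass the ``$-$'' momentum it receives from the projectiles to one of its real gluons or to one of its centers. This defines values of $q_{j-}$ and $p_-$ satisfying (\ref{cons}). They reproduce the chosen $\omega_\alpha$, since the flow through a tree is fixed by its external momenta. The same argument applies to the $\eta_\beta$, so
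\beq
\nu\ge S-M-N-h .
\label{nu}
\eeq

We turn to the numerator. A cubic quark vertex contributes the sum $I^\mu$ of the two quark momenta, which is $O(\Lambda)$. Seagull vertices and gluon momenta are $O(1)$. So the numerator is at most $O(\Lambda^S)$.

A one-sided block with $u$ cubic quark vertices is a tree with $u$ ends and has at most $u-2$ three-gluon vertices. Each of the latter supplies one momentum. Hence every term of the block contains a product $II'$ of two vectors from the same side. In the eikonal approximation this product is zero. In QCD, for a projectile block, $I_+\simeq2\Lambda$ and $I_-$ is a combination of the adjacent $\omega_\alpha$ up to $O(1/\Lambda)$. Therefore
\beq
II'=O\Big(1+\Lambda\sum_{\rm adjacent}|\omega_\alpha|\Big),
\label{II}
\eeq
and similarly for a block on the centers. These bounds also hold for derivatives in $z_e$, as required in (\ref{bound}).

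Suppose $h\ge1$. In all one-sided blocks but one we use only $II'=O(\Lambda)$, which saves one power of $\Lambda$ per block. In the last one we use (\ref{II}). The numerator is then bounded by $\Lambda^{S-h-1}$ times a sum of terms, each of which cancels at most one adjacent factor $(1+\Lambda|\omega_\alpha|)^{-1}$. By the relation of that block, this $\omega_\alpha$ is a linear combination of the others, so its removal does not lower $\nu$. From (\ref{rank}) and (\ref{nu}) the diagram is
\beq
O\big(\Lambda^{S-h-1}(\Lambda^{-1}\ln\Lambda)^{S-M-N-h}\big)
=O\big(\Lambda^{M+N-1}\ln^S\Lambda\big).
\label{supp}
\eeq

For $h=0$ the same bound holds for diagrams with a seagull, and for all terms in which some $I^\mu$ is replaced by its $O(1)$ part. In both cases the numerator is $O(\Lambda^{S-1})$.

If $M=1$ there are no one-sided projectile blocks. The numerator of a spin $1/2$ projectile line equals the leading scalar one, with helicity conserved, up to a lower power of $\Lambda$. So the estimates remain valid for it.

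\subsection{Eikonal diagrams}

We are left with diagrams having $h=0$, no seagulls and eikonal vertices. By (\ref{nu}) all $\omega_\alpha$ and $\eta_\beta$ are now linearly independent. Together with the denominators of the gluon propagators they form part of a coordinate system.

A projectile propagator multiplied by $2\Lambda$ equals
\[
\frac{i\,(1+O(1/\Lambda))}{-\omega_\alpha+O(1/\Lambda)+i0},
\]
and similarly for the centers. All the shifts are removed by a change of variables that differs from the identity by $O(1/\Lambda)$ together with its derivatives. Hence the diagram divided by $(2\Lambda)^{M+N}$ converges, with an error $O(1/\Lambda)$, to the same diagram with propagators $i/(-\omega_\alpha+i0)$ and $i/(-\eta_\beta+i0)$.

Summing over the order of vertices on each line gives (\ref{Kmom}) with $\lambda=1$. So the limit of ${\cal A}^{QCD}$ is the sum of connected Yang--Mills trees without one-sided blocks, with each quark line represented by $U-1$.

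\subsection{Parts with a given number of reggeons}

Fix the blocks and the lines to which they are attached. As we have just seen, the ``$-$'' momenta of the gluons attached to a projectile are independent apart from their vanishing sum. They are also independent of the corresponding variables of all other lines. After the integration over the gluon diagonals $z_e$ the rest of the integrand is smooth in these variables. We may therefore apply the identity of kernels
\[
U-1=\sum_{m\ge1}\frac{\Omega^m}{m!}=\sum_{m\ge1}\la K_\lambda\ra_m
\]
to each line separately, without ever multiplying singular functions of the same variable. The outcome is the sum of trees identified with ${\cal A}^{ef}$ in Section 3.3. Together with (\ref{supp}) this proves our main result.

{\it For all $M,N\ge1$ and $n\ge0$, with the prescription (\ref{presc}) and the couplings (\ref{coup}),}
\beq
{\cal A}^{QCD}={\cal A}^{ef}+O\big(\Lambda^{-1}\ln^{S}\Lambda\big)
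\label{main}
\eeq
{\it in the sense of Section 2, where $S$ is the largest number of quark vertices in a diagram. The part of ${\cal A}^{ef}$ in which the quark line $i$ emits $m_i$ reggeons is}
\beq
{\cal A}^{ef}_{m_1\dots m_{M+N}}=\int_{-1}^1\prod_{i=1}^{M+N}
\frac{d\lambda_i}{2}\,w_{m_i}(\lambda_i)\;{\cal A}(\lambda_1,\dots,\lambda_{M+N}).
\label{parts}
\eeq
{\it Here ${\cal A}(\lambda)$ is the limiting QCD amplitude with every pole $1/(\omega-i0)$ on the line $i$ replaced by $1/[\omega]_{\lambda_i}$.}

The parity $w_m(-\lambda)=(-1)^{m-1}w_m(\lambda)$ expresses the signature of the exchange. The couplings (\ref{coup}) cannot be changed: on the field $v=f(\tau)X$ we have $\Omega=X$ and $U=e^X$, so the exponential is the only function of $\Omega$ that reproduces the quark line.

For $M=n=1$ the amplitude can be written out. By (\ref{J}) it is $K_1$ with one insertion of $J$. Omitting the conservation law and the propagators and couplings of the lower reggeons, we get
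\beq
{\cal A}=\sum_{\rm perm}\ \sum_{1\le s\le u\le N}\
\prod_{b<s}\frac{i}{Q_b+i0}\;
a_1\cdots a_{s-1}\,J_{s\dots u}\,a_{u+1}\cdots a_N
\prod_{b>u}\frac{i}{-\bar Q_b+i0}.
\label{feyn}
\eeq
Here $\bar Q_b=q_{b-}+\dots+q_{N-}$, and $J_{s\dots u}$ is the current (\ref{J}) built from the centers $s,\dots,u$. Each term is one Lipatov or Bartels vertex multiplied by Feynman propagators of quarks and gluons. This proves the conjecture of \cite{three} for all $N$. For $N=2$ a term has at most one quark propagator. Then (\ref{parts}) assigns its principal value to $m=1$ and its $\delta$-function to $m=2$, which is the result of \cite{blsv}.

Principal values also suffice for $M=N=2$, $n=1$. Each leg of an induced vertex on the projectile side leads to at least one center or real gluon, so there are at most three legs. If there are three, one of them carries $p_-\ne0$ and the last term of (\ref{two}) vanishes. The side of the centers is analogous. This justifies the choice made for the RR$\to$RRP vertex in \cite{rr}.

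We can also trace the difficulty met in \cite{split}. Keeping the $\delta$-part of each quark propagator gives $m$ reggeons the weight $2^{1-m}$ in place of $1/m!$. The two agree only for $m\le2$. With principal values in the induced vertices this rule sums to $K_0/(1-K_0/2)$, which is formally $U-1$. But $K_0=\Omega-\Omega^3/12+\dots$ has a colour singlet part proportional to $d^{abc}$, which a reggeon cannot carry. According to (\ref{parts}), the term in (\ref{feyn}) with the $\delta$-parts of two quark propagators must be shared instead. One third goes to the single reggeon, since $\la\lambda^2\ra_1=1/3$, and two thirds go to the triple exchange.

\section{Production amplitude in the region $q_{j-}\gg p_-$}

This region determines production on a nucleus \cite{blsv}. We take $M=n=1$ and let $p_+\to\infty$ at fixed $q_{j-}$ and transverse momenta. Then $\Delta_b\to1/(-Q_{b-1}+i0)$. Each term of (\ref{vertex}) contains each of the independent variables $Q_1,\dots,Q_{N-1}$ in exactly one denominator. So the limit exists term by term:
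\beq
\Gamma_N\to-2i^N\sum_{\rm perm}C\sum_{s=1}^N
\Big\la\prod_{b=1}^{s-1}\frac1{[Q_b]_\lambda}\Big\ra_1\,
L(P_{s+1},q_s)\prod_{b=s}^{N-1}\frac1{Q_b-i0}.
\label{shock}
\eeq
When no $Q_b$ vanishes, the denominators are common to all $s$, and
\[
\sum_sL(P_{s+1},q_s)=L(p,q_1+\dots+q_N).
\]
One Lipatov vertex with the total transfer remains, as was found for $N=2,3$ in \cite{blsv,three}.

To reduce the vertex to the transverse form we must integrate over the $q_{j-}$, and the $\delta$-terms then matter. We cut off each $q_{j-}$ by $\hat f(\epsilon q_{j-})$, where $\hat f$ is the Fourier transform of a smooth function $f(\tau)$ with compact support and unit integral. We define
\[
\Gamma_N^\perp=\lim_{\epsilon\to0}\int\prod_{j=1}^{N-1}\frac{dq_{j-}}{2\pi}
\prod_{j=1}^N\hat f(\epsilon q_{j-})\,\Gamma_N .
\]
After rescaling the $q_{j-}$ this becomes the integral of (\ref{shock}) with $\epsilon=1$. In the variable $\tau$ all centers then have the same profile $f$.

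Let $\tau$ be the point at which $J$ is inserted, and put $u=\int_\tau^\infty f\,d\tau'$. The $N-s$ later scatterings of the gluon give $(-u)^{N-s}/(N-s)!$. By (\ref{Phi}), the chain of the first $s-1$ centers gives the coefficient of $x^{s-1}$ in $xe^{ux}/(e^x-1)$. This is $B_{s-1}(u)/(s-1)!$, where $B_j(u)$ are the Bernoulli polynomials. Thus
\[
\Gamma_N^\perp=-2i\sum_{\rm perm}C\sum_{s=1}^N(-1)^{N-s}\,T_{s-1}\,L(P_{s+1},q_s),\qquad
T_j=\int_0^1du\,\frac{B_j(u)\,u^{N-1-j}}{j!\,(N-1-j)!}.
\]
Integration by parts gives $T_j+T_{j-1}=(-1)^jB_j/(j!\,(N-j)!)$ and $T_0=1/N!$. Here $B_j=1,-\frac12,\frac16,0,\dots$ are the Bernoulli numbers. Solving this recursion and summing over $s$ we obtain
\beq
\Gamma_N^\perp=2i(-1)^N\sum_{\rm perm}C\sum_{j=0}^{N-1}
\frac{B_j}{j!\,(N-j)!}\,L(p,q_{j+1}+\dots+q_N).
\label{transv}
\eeq
The result does not depend on $f$. The Bernoulli numbers are those that appear when shock-wave amplitudes are expanded in $\ln U$ \cite{ch}.

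For $N=1$ the inner sum is the Lipatov vertex, and for $N=2$ it is half the Bartels vertex $L(p+q_2,q_1)$. For $N=3$ it equals
\[
\frac16L(p,q_1+q_2+q_3)-\frac14L(p,q_2+q_3)+\frac1{12}L(p,q_3).
\]
The last term is exactly the integral of (\ref{extra}). So reading all poles of (\ref{vertex}) as principal values would change the transverse vertex by a finite amount.

\section{Conclusions}

We have proved that the effective action reproduces the Regge limit of all QCD tree amplitudes with one central group of gluons, for any numbers of projectiles and centers. The equality includes every $\delta$-term. Interactions between comoving quarks are suppressed by a power of the energy in spite of their pinch singularities.

The principal value rule of \cite{blsv} is the first case of the average (\ref{ind}), which is fixed by gauge invariance once the vertices are built from structure constants. This uniqueness is a property of the action and does not rely on the tree approximation. For one projectile and one gluon we have obtained the vertex (\ref{vertex}), the amplitude (\ref{feyn}) and the transverse vertex (\ref{transv}) for all $N$.

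Our comparison does not cover loops, where rapidity divergences and their subtractions enter. It also treats spin $1/2$ only for a single projectile, the other lines being scalar.

\end{document}
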